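# The minimal free resolution of a generic Artinian Gorenstein algebra of odd socle degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Khoury and Kustin expressed the minimal free resolution of a generic Artinian Gorenstein algebra of even socle degree in terms of its inverse system. We obtain the corresponding theorem for odd socle degree $s$ in $d$ variables, where even the Betti numbers were unknown in general. For even $d$ we need $s>d$, in any characteristic. For odd $d$ we need characteristic zero and a linear bound such as $s\ge 3d+210$. In these ranges this proves Boij's conjecture on generic Betti numbers, with the single correction forced by skew-symmetry.

## 1. Introduction

Let $k$ be an infinite field, $S=k[x_0,\dots,x_N]$ and $d=N+1$. A nonzero functional $\phi\in S_s^*$ defines an Artinian Gorenstein algebra $A=S/\operatorname{ann}\phi$ of socle degree $s$.

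The main theorem of El Khoury and Kustin [EK1] gives the minimal resolution of $A$, polynomially in the coefficients of $\phi$, when that resolution is Gorenstein-linear. This covers general $\phi$ of even degree, and no $\phi$ of odd degree. In [EK2] they ask for the generic resolution in odd socle degree.

### Previous results

Let $s=2m+1$. Miller and Rahmati [MR] constructed resolutions of all compressed Artinian algebras and gave a method for making them minimal. Their method does not determine the Betti numbers in odd socle degree.

Boij [B1, Conjecture 3.13] conjectured that, for general $\phi$, no summand $S(-j)$ occurs in two consecutive modules of the resolution. Kunte [K] showed that there are exceptions in the middle of the resolution. The known positive results are these.

* The case $d=3$ is classical [B1, Example 3.16].
* In characteristic zero, the case $s=3$ follows by Artinian reduction from Voisin's theorem on general canonical curves [V].
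* Migliore and Miró-Roig [MM, Proposition 3.13], extending [B2], settled the case where $d$ is **even** and $s\gg0$. This rests on the asymptotic minimal resolution theorem for points [HS].
* Boij, De Negri, De Stefani and Rossi [BDDR] proved that $\operatorname{ann}\phi$ is generated in degree $m+1$ for $d\ge4$. This settles the first module of the resolution, and hence the case $d=4$.

### New results

For $0\le i\le N$ put
$$h_i=\binom{m+i}{i}\binom{m+d}{N-i}.$$

**Theorem A.** *Let $d\ge4$ and $s=2m+1\ge d$. If $d=2p+1$ is odd, assume also that $\operatorname{char}k=0$ and*
$$\binom{m+2p}{2p}\ \ge\ \frac52\,(p+1)(m+p+1)(pm+3)\binom{2p}{p}^2. \tag{1}$$
*For general $\phi\in S_s^*$, the minimal free resolution $F$ of $A$ has $F_0=S$, $F_d=S(-s-d)$, and*
$$F_i=S(-m-i)^{b_i}\oplus S(-m-i-1)^{b_{d-i}}\qquad(1\le i\le d-1). \tag{2}$$
*Here $b_i=\max\{0,\ h_{i-1}-h_{d-i}\}$, with one exception: $b_{p+1}=1$ if $d=2p+1$ and both $p$ and $h_p$ are odd.*

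*The differentials are given by formula (4) below. Their entries are polynomials in the variables, the coefficients of $\phi$, and the inverses of finitely many determinants in those coefficients.*

*Condition (1) holds whenever $s\ge3d+210$. It also holds whenever $s\ge2d+C\log d$, for an absolute constant $C$.*

The next statement needs no relation between $s$ and $d$, and holds in every characteristic.

**Theorem B.** *For general $\phi\in S_{2m+1}^*$, the module $F_q$ is generated in the single degree $m+q$ whenever $1\le q<\min\{m,\lfloor d/2\rfloor\}$.*

The main new case is that of odd $d$. For even $d$, Theorem A replaces "$s\gg0$" by $s>d$. Theorem B extends the result of [BDDR] from generators to higher syzygies.

For example, when $d=5$ the resolution in Theorem A is
$$0\to S(-2m-6)\to S(-m-5)^{b_1}\to S(-m-4)^{b_2}\to S(-m-2)^{b_2}\to S(-m-1)^{b_1}\to S,$$
with $b_1=\binom{m+4}{3}$ and $b_2=(m+1)(m+3)(m+5)/3$. When $d=7$, the exception occurs exactly for $s\equiv1\pmod 8$.

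Together with [EK1], Theorem A gives the generic minimal resolution in characteristic zero for every $d\ge4$ and every $s\ge3d+210$, of either parity. We do not settle the finitely many remaining odd socle degrees for each $d$.

### Method

The Betti numbers are the coranks of certain pairings that depend linearly on $\phi$. For a pairing between spaces of different dimensions, we take $\phi$ to be a sum of evaluations at general points, in the spirit of [B2, MM]. We control the points by a variant of the stationarity lemma of Ådlandsvik, Nenashev and Blomenhofer–Casarotti; see [BC].

For odd $d$ the middle pairing is square, so there is no room for error. We first reserve special configurations of points on rational normal curves. General points then leave a radical whose dimension is bounded independently of $m$, and we remove it by perturbing the reserved configurations. This strategy is modelled on the absorption method of combinatorics [RRS]. The last step in the skew-symmetric case borrows the double-circuit idea from Lovász's theory of matroid matching [L].

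## 2. The resolution

Let $V=S_1$. Write $e_j$ for the copy of $x_j$ in $\Lambda V$, and $\partial_j$ for the contraction dual to $e_j$. The Koszul differential on $\Lambda V\otimes S$ is $\kappa=\sum x_j\partial_j$. For $0\le i\le N$ set
$$Z^i=\kappa(\Lambda^{i+1}V\otimes S_m)=\ker\kappa\cap(\Lambda^iV\otimes S_{m+1}).$$
This is a hook Schur module, of dimension
$$h_i=\binom Ni\binom{m+N}{N}\frac{m+N+1}{m+i+1}. \tag{3}$$

Every cycle in $\Lambda^NV\otimes S$ is a multiple of $\Omega=\kappa(e_0\wedge\dots\wedge e_N)$. For $\alpha\in Z^i$ and $\beta\in Z^{N-i}$, define $[\alpha,\beta]\in S_{2m+1}$ by $\alpha\wedge\beta=[\alpha,\beta]\,\Omega$. Put
$$\Theta_i=\Theta_i(\phi):Z^i\to(Z^{N-i})^*,\qquad \Theta_i(\alpha)(\beta)=\phi([\alpha,\beta]).$$
These are Koszul flattenings of $\phi$ in the sense of [LO], and $\Theta_{N-i}=(-1)^{i(N-i)}\Theta_i^*$.

For monomials $f,g$, the pairing of $\kappa(e_I\otimes f)$ with $\kappa(e_J\otimes g)$ is $\pm\phi(x_jfg)$ if $I\cap J=\{j\}$, and is zero otherwise. So in the standard bases every entry of $\Theta_i$ is zero or, up to sign, a coefficient of $\phi$.

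Let $(L,\delta)$ be the Buchsbaum–Eisenbud resolution [BE] of $S/\mathfrak m^{m+1}$, where $\mathfrak m=(x_0,\dots,x_N)$. It has $L_0=S$ and $L_{i+1}=S\otimes Z^i$. The first differential is multiplication, and the others are $\sum x_j\otimes\partial_j$. Let
$$K_i=\operatorname{Hom}_S(L_{d-i},S(-s-d)),$$
with differential $\epsilon=(-1)^{i+1}\delta^*$ on $K_i$. Then $\Theta_i$ extends to a map $L_{i+1}\to K_i$ of degree zero.

In each $\Theta_i$ choose an invertible submatrix of maximal size. Let $\sigma:K_i\to L_{i+1}$ be its inverse, extended by zero. Set $\Theta=0$ on $L_0$ and $\sigma=0$ on $K_d$. Then $\Theta\sigma\Theta=\Theta$ and $\sigma\Theta\sigma=\sigma$. Hence $\pi=1-\sigma\Theta$ and $\pi'=1-\Theta\sigma$ are projections onto $\ker\Theta$ and $\ker\sigma$. Define
$$F_i=\pi L_i\oplus\pi'K_i,\qquad d_F(a,\lambda)=\bigl(\delta a+\pi\delta\sigma\epsilon\lambda,\ -\pi'\epsilon\lambda\bigr). \tag{4}$$

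The following is a closed form of the mapping-cone method of [MR].

**Proposition 1.** *Suppose $(\operatorname{ann}\phi)_m=0$, that is, $A$ is compressed. Then (4) is the minimal free resolution of $A$. It has the form (2) with $b_i=\dim\ker\Theta_{i-1}$.*

*Proof.* If $\alpha\in Z^i$ and $\beta\in Z^{N-i+1}$, then $\alpha\wedge\beta$ is a cycle in $\Lambda^dV\otimes S$, so it is zero. Applying $\partial_j$ gives $[\partial_j\alpha,\beta]=(-1)^{i+1}[\alpha,\partial_j\beta]$. Thus $\Theta\delta=\epsilon\Theta$, and $G_i=L_i\oplus K_i$ is a complex with differential
$$D(a,\lambda)=(\delta a,\ \Theta a-\epsilon\lambda).$$
It is an extension of $L$ by $K$, so it is acyclic.

The natural surjection from $K_0=S\otimes S_m^*$ to $\omega=\bigoplus_{j\le m}S_j^*$ kills the image of $\epsilon$, because $\kappa\Omega=0$. Both $H_0(K)$ and $\omega$ have the length of $S/\mathfrak m^{m+1}$, so $H_0(K)=\omega$. Therefore
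$$H_0(G)=(S\oplus\omega)/\{(f,f\phi):f\in\mathfrak m^{m+1}\}.$$
By hypothesis, $f\mapsto f\phi$ maps $\mathfrak m^{m+1}$ onto $\omega$ with kernel $\operatorname{ann}\phi$. Hence $H_0(G)=A$.

Let $T=\operatorname{im}\sigma$. Then $G=F\oplus T\oplus DT$ as modules, and $T\oplus DT$ is an exact subcomplex. In the quotient by it, $(t,0)\equiv0$ and $(0,\Theta t)\equiv(-\delta t,0)$ for $t\in T$. Writing $\epsilon\lambda=\Theta\sigma\epsilon\lambda+\pi'\epsilon\lambda$ shows that the induced differential is (4). Its entries have positive degree, so $F$ is minimal.

Finally, $\Theta_0$ is surjective, $\Theta_N$ is injective, and $\operatorname{coker}\Theta_i\cong(\ker\Theta_{N-i})^*$. This gives (2). ∎

A general $\phi$ gives a compressed algebra (see [B1]), and one choice of submatrices works on a dense open set of $\phi$. Theorems A and B therefore follow from the next two propositions and the estimate in Section 6.

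**Proposition 2.** *If $1\le q<N/2$ and $m\ge q+1$, then $\Theta_{N-q}$ is injective for general $\phi$.*

**Proposition 3.** *Let $N=2p\ge4$ and $\operatorname{char}k=0$, and assume (1). For general $\phi$, the form $\Theta_p$ is nondegenerate if $p$ is even, and has corank at most one if $p$ is odd.*

For odd $p$ the form $\Theta_p$ is skew-symmetric, so its corank has the parity of $h_p$. This accounts for the exception in Theorem A.

Both propositions assert that certain polynomials with integer coefficients are nonzero over $k$. We may therefore assume that $k$ is algebraically closed, and in Proposition 3 that $k=\mathbb C$.

## 3. Conditions imposed by general points

Fix $i$, and write $Z=Z^i$, $h=h_i$, $r=\binom Ni$ and $c=\binom r2$.

A *point* is a nonzero $v\in V^*$. Evaluation at $v$ maps $Z$ onto the $r$-dimensional space $E_v=\Lambda^i(v^\perp)$. For a subspace $W\subseteq Z$, let $\operatorname{rk}W$ be the dimension of its image in $E_v$ for general $v$. This is also the dimension of the span of $W$ over the fraction field of $S$. Call $W$ *balanced* if
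$$r\dim W'\le\operatorname{rk}(W')\dim W\qquad\text{for every subspace }W'\subseteq W.$$

**Lemma 4.** *Let $W$ be balanced and let $T$ be a set of $t$ general points. The evaluation map $W\to\bigoplus_{v\in T}E_v$ is surjective if $rt\le\dim W-c$. It is injective if $rt\ge\dim W+c$.*

*Proof.* Let $W_T$ be the kernel and put $\rho_t=\operatorname{rk}W_T$. One further general point lowers $\dim W_T$ by $\rho_t$. So $r\ge\rho_0\ge\rho_1\ge\cdots$ and $\sum_t\rho_t=\dim W$. We claim that no value $a$ with $0<a<r$ occurs twice.

Suppose $\rho_t=\rho_{t+1}=a$. Let $\mathcal F_T$ be the span of $W_T$ over the fraction field. Adding a general point to $T$ does not change $\mathcal F_T$. Hence neither does exchanging one point of $T$ for another general point. Exchanging all the points in turn shows that $\mathcal F_T$ equals a fixed space $\mathcal F$ for general $T$.

Put $W'=W\cap\mathcal F$. It has rank $a$ and contains $W_T$, which also has rank $a$. So each successive point of a general $T$ imposes exactly $a$ conditions on $W'$. Thus
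$$\dim W'=at+\dim W_T,\qquad \dim W\le rt+\dim W_T.$$
Since $W$ is balanced, $r\dim W_T\le a\dim W_T$. This forces $W_T=0$, contradicting $a>0$.

Let $t_0$ be the number of terms $\rho_t$ equal to $r$, and $t_1$ the number of nonzero terms. By the claim, both $\dim W-rt_0$ and $rt_1-\dim W$ are at most $1+\dots+(r-1)=c$. Evaluation is surjective for $t\le t_0$ and injective for $t\ge t_1$. ∎

To find balanced spaces, suppose $0<i<N$. Let $V_0=\langle x_1,\dots,x_N\rangle$, identified with $V/\langle x_0\rangle$. Let $\bar Z$ be the space $Z^i$ formed from $V_0$. Denote its dimension by $\bar h$ and its rank by $\bar r=\binom{N-1}{i}$.

Write $\alpha\in\Lambda^iV\otimes S_{m+1}$ as $\alpha'+e_0\wedge\alpha''$, where $\alpha'$ and $\alpha''$ do not involve $e_0$. Then $\kappa\alpha=0$ if and only if $x_0\alpha''=-\kappa\alpha'$. So $\alpha\mapsto\alpha'$ gives
$$Z\cong(\Lambda^iV_0\otimes x_0S_m)\oplus\bar Z,\qquad h=r\dim S_m+\bar h. \tag{5}$$

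For a family $\mathcal A$ of $i$-subsets of $\{1,\dots,N\}$, let $Z_{\mathcal A}$ consist of those $\alpha\in Z$ for which $\alpha'$ involves only the $e_I$ with $I\in\mathcal A$. Write $a=|\mathcal A|=a_0+a_1$, where $a_1$ counts the members containing $1$. Call $\mathcal A$ *shifted* if, in any member not containing $1$, replacing any element by $1$ gives another member.

Let $B\subset GL(V)$ be the Borel subgroup preserving $\langle x_0\rangle\subset\langle x_0,x_1\rangle\subset\cdots$.

**Lemma 5.** *A $B$-stable subspace $W'\subseteq Z$ of rank $a$ lies in $Z_{\mathcal A}$ for some shifted family $\mathcal A$ of size $a$.*

*Proof.* For $v$ with $x_0(v)=1$, let $Q_v=\{\alpha'(v):\alpha\in W'\}$. The substitutions $x_j\mapsto x_j+c_jx_0$ for $j\ge1$ permute these points transitively and act trivially on $V/\langle x_0\rangle$. So $Q_v$ is a fixed space $Q$. It has dimension $a$, because $v^\perp\to V/\langle x_0\rangle$ is an isomorphism.

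The space $Q$ is spanned by the coefficients of all the $\alpha'$, so it is $B$-stable. Hence it is spanned by the $e_I$ in a shifted family. ∎

**Lemma 6.** *The space $Z$ is balanced.*

*Proof.* We use induction on $N$. If $i=0$ or $i=N$, then $r=1$ and there is nothing to prove.

Otherwise consider $Z_{\mathcal A}\cap\bar Z$ under (5). At a point with $x_1\ne0$, the value of an element of $\bar Z$ is determined by its coefficients on the $e_I$ with $1\notin I$. So this intersection has rank at most $a_0$. By induction,
$$\dim Z_{\mathcal A}\le a\dim S_m+a_0\bar h/\bar r. \tag{6}$$
If $\mathcal A$ is shifted, double counting gives $ia_0\le(N-i)a_1$, that is, $a_0/\bar r\le a/r$. Hence $\dim Z_{\mathcal A}\le ah/r$.

The subspaces of $Z$ with a given dimension and with rank at most a given number form a projective $B$-variety. By Borel's fixed point theorem it suffices to test $B$-stable subspaces. Lemma 5 now finishes the proof. ∎

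## 4. Proof of Proposition 2

Put $r=\binom Nq$ and $u=N-2q\ge1$. We first show that
$$h_q-h_{N-q}\ge r^2. \tag{7}$$
By (3), the left side is a positive constant times a product of factors $m+j$ with $j>0$. So it suffices to take $m=q+1$. Then
$$\frac{h_q-h_{N-q}}{r^2}=\frac{u}{q+1}\cdot\frac{\binom{N+q}{q}}{\binom Nq}\cdot\frac{N+q+1}{2q+2}\cdot\frac{N+q+2}{N+2}.$$
If $u>q$, every factor is at least $1$. If $u=q=1$, the product equals $1$.

In the remaining case $q\ge2$ and $2q+1\le N\le3q$. The last two factors have product at least $\frac43\cdot\frac54=\frac53$. The second factor is at least $(1+q/N)^q$. Moreover $u(1+q/N)^q$ is at least $(7/5)^q$ if $u=1$, and at least $2(4/3)^q$ if $u\ge2$. Both numbers exceed $\frac35(q+1)$ for $q\ge2$. This proves (7).

Since $2c=r^2-r$, there is an integer $t$ with $h_{N-q}+c\le rt\le h_q-c$. Take a set $T$ of $t$ general points and put $\phi=\sum_{v\in T}\operatorname{ev}_v$. Then $\Theta_{N-q}$ factors as
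$$Z^{N-q}\longrightarrow\bigoplus_{v\in T}\Lambda^{N-q}(v^\perp)\ \cong\ \bigoplus_{v\in T}\Lambda^q(v^\perp)^*\longrightarrow(Z^q)^*,$$
where the isomorphism is the wedge pairing. Both arrows are injective by Lemmas 4 and 6. Injectivity is an open condition on $\phi$. ∎

## 5. Proof of Proposition 3

Now $k=\mathbb C$, $N=2p\ge4$ and $i=p$, so $r=\binom{2p}p$. Write $\Theta(\phi)$ for $\Theta_p(\phi)$, a $(-1)^p$-symmetric form on $Z=Z^p$.

### 5.1. Subspaces that remain balanced

Put
$$\Delta=\frac{\bar h}{pr}=\frac1{m+p+1}\binom{m+2p}{2p}.$$

**Lemma 7.** *Let $M\subseteq S_m$ have codimension at most $\Delta/(p+1)$. Then every subspace $W$ with $\kappa(\Lambda^{p+1}V\otimes M)\subseteq W\subseteq Z$ is balanced.*

*Proof.* Consider the graph on the $p$-subsets of $\{1,\dots,2p\}$ that joins each $I\not\ni1$ to the sets obtained by replacing one element of $I$ by $1$. It is the inclusion graph between the two middle levels of the subsets of a $(2p-1)$-element set, also known as the bipartite double of the odd graph. It is connected and $p$-regular, and its eigenvalues are $\pm1,\dots,\pm p$. So its Laplacian has spectral gap $1$, and at least $a(r-a)/r$ edges leave any set of $a$ vertices.

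Exactly $p(a_1-a_0)$ edges leave a shifted family $\mathcal A$. Put $\zeta=\dim Z_{\mathcal A}$. Since $\bar r=r/2$, (5) and (6) give
$$ah-r\zeta\ge(a_1-a_0)\bar h\ge a(r-a)\Delta. \tag{8}$$

Let $W'\subseteq W$. Consider all triples $(W',W,M)$ with the given dimensions and inclusions, and with $\operatorname{rk}W'$ at most its given value. They form a projective $B$-variety, so we may assume that $W'$ is $B$-stable. By Lemma 5, $W'\subseteq Z_{\mathcal A}$ with $\mathcal A$ shifted of size $a=\operatorname{rk}W'$.

The space $\kappa(e_J\otimes S_m)$ lies in $Z_{\mathcal A}$ unless $J$ contains one of the $r-a$ sets outside $\mathcal A$. There are at most $(r-a)(p+1)$ such sets $J\subseteq\{0,\dots,2p\}$ of size $p+1$. So the image of $W$ in $Z/Z_{\mathcal A}$ has codimension at most $(r-a)\Delta$. Using (8),
$$a(\dim W-\dim W')\ge a\bigl(h-\zeta-(r-a)\Delta\bigr)\ge(r-a)\zeta\ge(r-a)\dim W'.$$
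Thus $a\dim W\ge r\dim W'$. ∎

### 5.2. The reserved configuration

**Lemma 8.** *There are $\psi,\psi_1,\psi_2\in S_{2m+1}^*$, functionals $\ell,\mu_1,\mu_2\in Z^*$, and a subspace $\Gamma\subseteq S_m^*$ of dimension at most $pm+3$, with the following properties. Write $R_0$ for the radical of $\Theta(\psi)$.*

1. *The restrictions of $\ell,\mu_1,\mu_2$ to $R_0$ are linearly independent.*
2. *On $R_0$ we have $\Theta(\psi_j)=\mu_j\otimes\ell+(-1)^p\ell\otimes\mu_j$ for $j=1,2$.*
3. *The space $\kappa(\Lambda^{p+1}V\otimes\Gamma^\perp)$ lies in $R_0$ and is killed by $\ell,\mu_1,\mu_2$.*

*Proof.* Let $C$ be the rational normal curve of degree $p$ parametrized by
$$v(\tau)=(1,\tau,\dots,\tau^p,0,\dots,0).$$
The space $v(\tau)^\perp$ has the basis $f_j=e_j-\tau e_{j-1}$ for $1\le j\le p$, and $f_j=e_j$ for $p<j\le2p$. After homogenizing, this basis identifies the bundle with fibres $v^\perp$ on $C\cong\mathbb P^1$ with $\mathcal O(-1)^p\oplus\mathcal O^p$.

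The curve is projectively normal and its coordinate ring $S_C$ has regularity one. Since $m\ge1$, we have $\operatorname{Tor}^S_p(S_C,k)_{p+m+1}=0$. So $Z$ maps onto the Koszul cycles in $\Lambda^pV\otimes(S_C)_{m+1}$. In other words, the restrictions $\alpha(v(\tau))$ of elements $\alpha\in Z$ are exactly the sums
$$\sum_I g_I(\tau)f_I\qquad\text{with}\qquad\deg g_I\le p(m+1)-|I\cap I_0|,$$
where $I_0=\{1,\dots,p\}$. The degree bound is $pm$ for $I=I_0$, and at least $pm+1$ for every other $I$.

Choose $pm+2$ distinct scalars $\tau_\nu$, with $\tau_0=0$. Put $v_\nu=v(\tau_\nu)$ and $\psi=\sum_\nu\operatorname{ev}_{v_\nu}$. By interpolation, the image of $Z$ in $\bigoplus_\nu E_{v_\nu}$ is a hyperplane $H$. Its equation is $\sum c_\nu g_{I_0}(\tau_\nu)=0$, with every $c_\nu\ne0$.

The form $\Theta(\psi)$ is pulled back from the nondegenerate wedge pairing on $\bigoplus E_{v_\nu}$. Under this pairing $f_I$ pairs only with the complementary basis vector. Put $e=e_{p+1}\wedge\dots\wedge e_{2p}$. Then $H^\perp$ is spanned by a vector whose components are all nonzero multiples of $e$. In particular $H^\perp\subseteq H$, and $R_0$ is the preimage of $H^\perp$.

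Let $\ell(\alpha)$ be the coefficient of $e$ in $\alpha(v_0)$. We have shown that $\ell$ is nonzero on $R_0$, and that
$$\alpha(v_0)=\ell(\alpha)e\qquad\text{for }\alpha\in R_0. \tag{9}$$

For $j=1,2$, set $\psi_j(f)=(\partial f/\partial x_{p+j})(v_0)$. Let $\mu_j(\alpha)$ be the coefficient of $e_{I_0}$ in $(\partial\alpha/\partial x_{p+j})(v_0)$. The coefficient of $e_1\wedge\dots\wedge e_{2p}$ in $\alpha\wedge\beta$ is $x_0[\alpha,\beta]$. Differentiating this and using (9) gives property 2.

The elements
$$\alpha_j=x_0^{m-1}x_{p+j}\,\kappa(e_0\wedge\dots\wedge e_p)\qquad(j=1,2)$$
vanish on $C$, so they lie in $R_0\cap\ker\ell$. The matrix $(\mu_{j'}(\alpha_j))$ is the identity. This gives property 1.

Finally, let $\Gamma$ be spanned by the evaluations at points of $C$ and by the two derivatives at $v_0$. Then $\dim\Gamma\le(pm+1)+2$, and property 3 holds. ∎

### 5.3. Adding general points

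Put $n=5r^2/2$, an integer because $r$ is even. Condition (1) says that
$$n(pm+3)\le\Delta/(p+1). \tag{10}$$
Since $(p+1)(m+p+1)\ge pm+3$, it also gives $n(pm+3)^2\le\dim S_m$.

The bracket $[\ ,\ ]$ is $SL(V)$-equivariant, so translates of the data in Lemma 8 have the same three properties. Take $n$ general translates, indexed by $y\in\{1,\dots,n\}$. Denote them by $\psi^y,\psi^y_j,\ell_y,\mu_{yj},\Gamma_y$.

**The spaces $\Gamma_y$ are independent.** Give the irreducible representation $S_m^*$ an $SU(d)$-invariant Hermitian product. Write $\operatorname{pr}$ for orthogonal projection. For any subspace $\Gamma'$, Schur's lemma gives
$$\int_{SU(d)}\operatorname{tr}(\operatorname{pr}_{g\Gamma}\operatorname{pr}_{\Gamma'})\,dg=\frac{\dim\Gamma\,\dim\Gamma'}{\dim S_m}.$$
The integrand is at least $\dim(g\Gamma\cap\Gamma')$. If $\Gamma'$ is a sum of fewer than $n$ translates, the integral is less than one. So some $g\Gamma$ meets $\Gamma'$ trivially, and the assertion follows by induction.

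Let $U_y\subseteq Z^*$ be the image of $\Theta(\psi^y)$, and let $\Pi_y=\langle\ell_y,\mu_{y1},\mu_{y2}\rangle$. By properties 1 and 3, the injection
$$\kappa^*:Z^*\to\Lambda^{p+1}V^*\otimes S_m^*$$
sends $U_y\oplus\Pi_y$ into $\Lambda^{p+1}V^*\otimes\Gamma_y$. Hence the sum $\bigoplus_y(U_y\oplus\Pi_y)$ is direct.

Let $R$ be the intersection of the radicals of the $\Theta(\psi^y)$. The $3n$ functionals $\ell_y,\mu_{y1},\mu_{y2}$ are then independent on $R$. In particular $\dim R\ge3n\ge4c+3$. Choose $t\ge0$ so that $w=\dim R-rt$ satisfies
$$4c+3\le w\le4c+2+r. \tag{11}$$
Then $n\ge w+c$. Let $T$ be a set of $t$ general points, and let $W\subseteq R$ be the subspace vanishing on $T$.

Take any $f$ of the $3n$ functionals. Their common kernel in $R$ has dimension $rt+w-f$. It contains $\kappa(\Lambda^{p+1}V\otimes M)$ for $M=(\sum\Gamma_y)^\perp$, so it is balanced by (10) and Lemma 7. We apply Lemma 4 to each of these finitely many kernels.

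For $f=0$, we find that $R$ maps onto $\bigoplus_{v\in T}E_v$ and that $\dim W=w$. For arbitrary $f$ we find:

> **(∗)** Any $f$ of the functionals $\ell_y,\mu_{y1},\mu_{y2}$ are independent in $W^*$ if $f\le w-c$. They span $W^*$ if $f\ge w+c$.

Set
$$\phi_0=\sum_y\psi^y+\sum_{v\in T}\operatorname{ev}_v.$$
The images $U_y$ and $E_v^*$ of the summands of $\Theta(\phi_0)$ are independent in $Z^*$. So the radical of $\Theta(\phi_0)$ is the intersection of their radicals, which is $W$.

We use the following elementary fact. If $B_0,B_1$ are both symmetric or both skew-symmetric, then for general $\lambda\in\mathbb C$,
$$\operatorname{rank}(B_0+\lambda B_1)\ge\operatorname{rank}B_0+\operatorname{rank}\bigl(B_1|_{\operatorname{rad}B_0}\bigr). \tag{12}$$
Indeed, split off the radical of $B_0$. Take the minor formed from the nondegenerate block of $B_0$ and a maximal invertible submatrix of $B_1|_{\operatorname{rad}B_0}$. Its lowest-order coefficient in $\lambda$ is the product of the two determinants.

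It therefore suffices to find $\phi_1$ such that $\Theta(\phi_1)|_W$ is nondegenerate for even $p$, or has corank at most one for odd $p$. By property 2, we can realize on $W$ any linear combination of the forms
$$\mu_{yj}\otimes\ell_y+(-1)^p\ell_y\otimes\mu_{yj}. \tag{13}$$

### 5.4. The symmetric case

Let $p$ be even. Choose a combination of the forms (13) of maximal rank on $W$, and let $W_0$ be its radical. By (12), each form (13) vanishes on $W_0$. So for every $y$, either $\ell_y$ or $\mu_{y1}$ vanishes on $W_0$.

Thus $W_0$ is killed by $n\ge w+c$ of the functionals in (∗). Hence $W_0=0$, as required.

### 5.5. The skew-symmetric case

Let $p$ be odd. From now on we regard all functionals as elements of $W^*$. By (∗), each $\Pi_y$ still has dimension three. For each $y$ choose a general $\mu_y\in\langle\mu_{y1},\mu_{y2}\rangle$. For a set $Y$ of indices put
$$P_Y=\langle\ell_y,\mu_y:y\in Y\rangle.$$

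The translates, the points and the $\mu_y$ together form a general point of an irreducible parameter space. The symmetric group acts on this space by permuting the $n$ indices. So the dimension of the span of any collection of our functionals is unchanged when the indices are permuted. We refer to this as *symmetry*.

Let $j$ be the largest integer such that $\dim P_Y=2j$ when $|Y|=j$. For such $Y$, the form $\sum_{y\in Y}(\mu_y\otimes\ell_y-\ell_y\otimes\mu_y)$ has rank $2j$. So we must show that $2j\ge w-1$. Suppose instead that $2j\le w-2$.

**Step 1.** Let $|Y|=j$. By (∗), the functionals $\ell_y$ span $W^*$, so some two of them are independent modulo $P_Y$. By symmetry,
$$\ell_y,\ell_z\text{ are independent modulo }P_Y\text{ for all distinct }y,z\notin Y. \tag{14}$$
By maximality of $j$, we have $\mu_y\in P_Y+\langle\ell_y\rangle$ for $y\notin Y$. Since $\mu_y$ is general and this space does not depend on its choice, $\Pi_y\subseteq P_Y+\langle\ell_y\rangle$. Hence $\Pi_y\cap P_Y$ has dimension two.

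**Step 2.** Let $z\notin Y\cup\{y\}$. By (14), the space $P_{Y\cup\{z\}}=P_Y\oplus\langle\ell_z\rangle$ does not contain $\ell_y$. Therefore
$$\Pi_y\cap P_{Y\cup\{z\}}=\Pi_y\cap P_Y.$$
It follows that two $j$-sets that avoid $y$ and differ by one exchange give the same intersection with $\Pi_y$. So the two-dimensional space $\Pi'_y=\Pi_y\cap P_Y$ is the same for all $j$-sets $Y$ avoiding $y$.

**Step 3.** Fix a set $X$ of $j+1$ indices. The space $P_X$ has dimension $2j+1$ and contains the $j+1$ hyperplanes $P_{X\setminus\{z\}}$ for $z\in X$. For each $z\in X$, the vector $\ell_z$ lies in all of these hyperplanes except $P_{X\setminus\{z\}}$. So their equations are independent, and their intersection has dimension $j$. By Step 2, this intersection contains $\Pi'_y$ for every $y\notin X$.

Put $b=\lfloor(w-c)/3\rfloor$. Since $n\ge w$ and $j+1\le w/2$, there are at least $b$ indices outside $X$. By (∗), any $b$ of the spaces $\Pi_y$ are independent. Hence $2b\le j$, and so
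$$\frac{2(w-c-2)}{3}\le\frac{w-2}{2}.$$
This says that $w\le4c+2$, contradicting (11). Proposition 3 follows. ∎

## 6. The numerical range

It remains to prove the last two assertions of Theorem A.

For fixed $p\ge2$, the ratio of the left side of (1) to the right side increases with $m\ge2$. Indeed, $m+p+1$ cancels one factor of $\prod_{j=1}^{2p}(m+j)$, and $(m+1)(m+2)/(pm+3)$ is increasing.

The condition $s\ge3d+210$ means $m\ge3p+106$. So it suffices to prove (1) for $m=3p+106$. For $(p,m)=(2,112)$ it reads
$$7\,160\,245\ge7\,048\,350.$$
Now pass from $(p,m)$ to $(p+1,m+3)$, and put $u=m+2p\ge116$. By the inequality of arithmetic and geometric means, the left side of (1) is multiplied by
$$\frac{(u+1)\cdots(u+5)}{(2p+1)(2p+2)(m+1)(m+2)(m+3)}\ge\frac{5^5}{2^2\,3^3}\left(\frac{u+1}{u+7/2}\right)^5>26.$$
The right side is multiplied by at most
$$\frac{4(2p+1)^2(p+2)}{p(p+1)^2}\cdot\frac{m+p+5}{m+p+1}\cdot\frac{m+3}{m}\le24\cdot\frac{119}{112}<26.$$
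So (1) holds by induction on $p$.

Finally, for $m=2p+j$ with $0\le j\le2p$,
$$\binom{m+2p}{2p}\ge(3/2)^j\binom{4p}{2p}\ge(3/2)^j\binom{2p}{p}^2.$$
The remaining factor on the right side of (1) is $O(p^4)$. So for large $p$, (1) holds for some $j=O(\log p)$, and hence for all larger $m$. The finitely many other values of $p$ are covered by the first bound after enlarging $C$. This completes the proofs of Theorems A and B. ∎
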